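# Failure of Eshelby's uniformity property in 3D finite elasticity and nonlinear magnetostatics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In linear elasticity an ellipsoidal inclusion deforms uniformly under every uniform eigenstrain and remote strain. We prove that no inclusion, of any shape, has this property in a three-dimensional isotropic nonlinearly elastic solid. Uniformity fails at all small amplitudes in almost every direction of loading, for compressible and incompressible materials. In magnetostatics, without any symmetry assumption, we show that the property forces the material law to be affine. The main tool expresses cubic integrals of the Newtonian potential outside an ellipsoid as positive averages of explicit integrals outside circular cylinders. An example shows that the magnetostatic result is false in the plane.

## 1 Introduction

We ask whether a bounded inclusion $\Omega\subset\mathbf R^3$ can deform affinely in the transmission problem

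$$
\operatorname{div}S_t(x,I+tE+\nabla u)=0\quad\text{in }\mathbf R^3,\qquad \nabla u\in L_2(\mathbf R^3). \tag{1.1}
$$

The *load* $(E,\varepsilon^*)$ consists of two symmetric matrices, the remote strain and the eigenstrain, and $t>0$ is its amplitude. With $G=I+t\varepsilon^*$, the Piola stress is

$$
S_t(x,F)=\begin{cases}\det(G)\,S(FG^{-1})G^{-\top}&\text{for }x\in\Omega,\\ S(F)&\text{for }x\notin\Omega.\end{cases}
$$

The response $S$ is defined near the identity and satisfies the following assumption.

**Assumption A.**

(i) If $F=R(I+V)$ is the polar decomposition, then $S(F)=R\,T(V)$. Here $T$ is a $C^4$ map between symmetric matrices with $T(OVO^\top)=OT(V)O^\top$ for all orthogonal $O$.

(ii) There are $\mu>0$, $\lambda>-2\mu/3$, numbers $\beta_1,\beta_2$ and a quadratic form $\beta$ such that

$$
T(V)=\lambda(\operatorname{tr}V)I+2\mu V+\beta_1(\operatorname{tr}V)V+\beta_2V^2+\beta(V)I+O(|V|^3).
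$$

This covers every smooth, frame-indifferent, isotropic material with a stress-free reference state and positive moduli. A stored energy need not exist.

We call a solution *small* if $\|\nabla u\|_\infty\le\delta$, where $\delta>0$ depends only on the material and is fixed in Lemma 3.1. A load is *uniform* if, along some sequence $t\searrow0$, there are small solutions that are affine in $\Omega$.

In the linearised problem every load produces a uniform strain in an ellipsoid, as Eshelby showed [4]. Kang and Milton [7] and Liu [9] proved his conjecture that no other shape has this property. For the version with a single load we refer to [1, 10], and for anisotropic media to [16]. These works all concern a linear matrix.

Much less is known for a nonlinear matrix; see the review [14]. Yavari and Goriely [15] showed that a ball with a dilatational eigenstrain is uniformly stressed. Ru et al. [12] studied uniformity in ellipses for plane harmonic materials. Ellipsoids were treated numerically by Diani and Parks [3] and by approximation by Bonavia, Chockalingam and Cohen [2], who note that no general exact solution is available. In magnetostatics, Gangl and Sturm [6] express the topological derivative through a nonlinear transmission problem of this kind, which they solve numerically.

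To our knowledge it has remained open whether some shape and some nonlinear material retain the uniformity property in three dimensions. We answer this in the negative for all isotropic solids (Main Theorems 1 and 2) and for all smooth, strongly convex magnetic laws (Main Theorem 3).

Section 2 evaluates cubic integrals outside an ellipsoid. Section 3 gives the asymptotics of small solutions. Section 4 treats finite elasticity and Section 5 magnetostatics.

### Notation and definitions

Throughout, $\Omega$ is a bounded connected Lipschitz domain with connected exterior $D=\mathbf R^3\setminus\overline\Omega$, and $\chi$ is its characteristic function. We set

$$
N=-\frac1{4\pi|x|}*\chi,\qquad \Psi=-\frac{|x|}{8\pi}*\chi,\qquad K=\nabla^2N,
$$

so that $\Delta N=\chi$ and $\Delta\Psi=N$. We use two classical facts.

**(F1)** If $N$ is a quadratic polynomial in $\Omega$, then $\Omega$ is an ellipsoid. This goes back to Dive and Nikliborc; see [5, 7, 9].

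**(F2)** If $\Omega$ is an ellipsoid, then $N$ and $\Psi$ are polynomials of degree two and four in $\Omega$, and $N|_D$ is smooth up to the boundary; see [4, 11].

A subset of a finite-dimensional vector space is *thin* if a nonzero polynomial vanishes on it. Thin sets have measure zero and are nowhere dense. A polynomial identity that holds on a set which is not thin holds everywhere.

## 2 Cubic integrals outside an ellipsoid

In this section $\Omega=\{\sum_i x_i^2/\ell_i^2<1\}$. Let $Q$ be the polynomial that equals $N$ in $\Omega$, and put $w=N-Q$. Then

$$
\Delta w=-1\ \text{ in }D,\qquad w=0,\quad\nabla w=0\ \text{ on }\overline\Omega. \tag{2.1}
$$

### 2.1 Test functions

**Lemma 2.1.** We have $\int_D\nabla^2w\otimes\nabla^4N\,dx=0$ and $\int_D\nabla^4N\,dx=0$.

*Proof.* Let $|\alpha|=4$ and let $N_\rho$ be the Newtonian potential of $\rho\in C_c^\infty(\Omega)$. Then $\partial^\alpha N_\rho$ has integral zero over $\mathbf R^3$. Plancherel's theorem and (F2) give

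$$
\int_D\partial_{ij}w\,\partial^\alpha N_\rho=\int_{\mathbf R^3}\partial_{ij}N\,\partial^\alpha N_\rho=\int_\Omega\rho\,\partial^\alpha\partial_{ij}\Psi=0.
$$

By mollification the left side also vanishes when $\rho$ is the characteristic function of $s\Omega$, $s<1$. In that case $N_\rho(x)=s^2N(x/s)$. Since $|\nabla^4N|\le C|x|^{-5}$ on $D$, we may let $s\nearrow1$. This proves the first identity. The second is its trace in $i,j$. ∎

Let $\mathcal T$ be the span of the functions $\partial^\alpha N|_D$ with $|\alpha|=3$.

**Lemma 2.2.** Let $\varphi\in\mathcal T$.

(i) If $b\in L_\infty(\mathbf R^3)^3$ is divergence free and constant in $\Omega$, then $\int_Db\cdot\nabla\varphi=0$.

(ii) If $y$ is Lipschitz on $\mathbf R^3$ and affine in $\Omega$, then $\int_D\nabla y\cdot\nabla\varphi=0$.

*Proof.* Since $\int_D\nabla\varphi=0$, we may assume that $b$ and $y$ vanish in $\Omega$. For (i), test $\operatorname{div}b=0$ with a smooth extension of $\varphi$. For (ii), test $\Delta\varphi=0$ in $D$ with $y$. In both cases a cut-off at radius $r$ causes an error $O(r^{-2})$. ∎

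### 2.2 Reduction to cylinders

For a polynomial $P(\xi,\eta,\zeta)$ in three vector variables, define $P[f]$ by replacing each monomial $\xi^\alpha\eta^{\alpha'}\zeta^{\alpha''}$ with $\partial^\alpha f\,\partial^{\alpha'}f\,\partial^{\alpha''}f$. A *symbol* is a real polynomial that is homogeneous of degrees $2,2,4$ in $\xi,\eta,\zeta$. For a symbol we put

$$
\langle P\rangle=\int_DP[N]\,dx=\int_DP[w]\,dx.
$$

The two integrals agree by Lemma 2.1.

**Definition 2.3.** A symbol is *admissible* if it lies in the ideal generated by the components of

$$
\xi+\eta+\zeta,\qquad|\xi|^2\xi,\qquad|\eta|^2\eta,\qquad|\zeta|^2\zeta.
$$

Modulo $\xi+\eta+\zeta$, each scalar product of the three variables is a linear combination of $|\xi|^2,|\eta|^2,|\zeta|^2$. So the ideal contains any such scalar product multiplied by $\xi_i\eta_j\zeta_k$. In particular, a sum of symbols each divisible by $\xi\cdot\eta$, $\xi\cdot\zeta$ or $\eta\cdot\zeta$ is admissible.

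For $e\in S^2$ choose a positively oriented orthonormal basis $(e',e'',e)$ and put $m=e'+ie''$. With the bilinear scalar product,

$$
m\cdot m=0,\qquad m\cdot\bar m=2,\qquad m\times\bar m=-2ie,\qquad m\times e=im. \tag{2.2}
$$

For a symbol $P$, the number $P^\sharp(e)=\operatorname{Re}P(\bar m,\bar m,m)$ depends only on $e$.

**Lemma 2.4.** Every admissible symbol satisfies

$$
\langle P\rangle=-\frac\pi8\int_{S^2}P^\sharp\,d\nu,\qquad d\nu(e)=\frac{1}{2\pi\ell_1\ell_2\ell_3}\Big(\sum_i\frac{e_i^2}{\ell_i^2}\Big)^{-2}de. \tag{2.3}
$$

*Proof. Step 1: reduction to the boundary.* Admissibility gives a vector polynomial $J$, homogeneous of total degree seven, such that $P[f]=\operatorname{div}J[f]$ whenever $\Delta f$ is constant. Since $J[Q]=0$, we have $J[w]=O(|x|^{-4})$. So there is no flux at infinity.

Let $n$ be the outer normal of $\Omega$ and $L=Dn$ the shape operator. By (2.1), the exterior trace of $\nabla^2w$ is $-n\otimes n$. Differentiating in a tangential direction $\tau$, and using $\nabla\Delta w=0$, we obtain

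$$
\partial_\tau\nabla^2w=-L\tau\otimes n-n\otimes L\tau,\qquad \nabla^3w(n,n,n)=\operatorname{tr}L.
$$

Thus $\nabla^3w$ is linear in $L$. On the boundary only the terms of $J[w]$ with derivatives of orders $2,2,3$ survive. Hence there is a polynomial matrix function $M$, depending only on $J$, such that

$$
\langle P\rangle=-\int_{\partial\Omega}J[w]\cdot n\,dS=\int_{\partial\Omega}M(n):L\,dS. \tag{2.4}
$$

*Step 2: linearity in the support function.* Let $\Lambda=\operatorname{diag}(\ell_i)$. The support function of $\Omega$ has the classical representation (cf. [13])

$$
h(n)=|\Lambda n|=\frac1{2\pi}\int_{S^2}|n\cdot\Lambda p|\,dp=\int_{S^2}|n\cdot e|\,d\nu(e),
$$

where we substituted $e=\Lambda p/|\Lambda p|$. Therefore $\nabla^2h(n)=2\int\delta_0(n\cdot e)\,e\otimes e\,d\nu(e)$.

On $n^\perp$ we have $\nabla^2h=L^{-1}$, and the Gauss map gives $dS=\det(L^{-1})\,dn$. So $L\,dS$ is the two-dimensional cofactor of $\nabla^2h$ times $dn$. This cofactor is linear and sends $e\otimes e$ to $(n\times e)\otimes(n\times e)$. Thus (2.4) becomes

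$$
\langle P\rangle=2\int_{S^2}\Big(\int_{S^2\cap e^\perp}M(n):(n\times e)\otimes(n\times e)\,ds(n)\Big)d\nu(e). \tag{2.5}
$$

*Step 3: the cylinder.* Let $z=m\cdot x$ and $w_e=\frac14(1-|z|^2)+\frac12\log|z|$. Outside the cylinder $|z|<1$ this function solves $\Delta w_e=-1$ with zero Cauchy data. The shape operator of the cylinder is $(n\times e)\otimes(n\times e)$, and $J[w_e]=O(|z|^{-3}\log|z|)$ at infinity. Repeating Step 1, we see that the inner integral in (2.5) equals the integral of $P[w_e]$ over $\{x\in e^\perp:|x|>1\}$. Now

$$
\nabla^2w_e=-\tfrac12(I-e\otimes e)-\tfrac14\big(z^{-2}m^{\otimes2}+\bar z^{-2}\bar m^{\otimes2}\big),\qquad
\nabla^4w_e=-\tfrac32\big(z^{-4}m^{\otimes4}+\bar z^{-4}\bar m^{\otimes4}\big).
$$

Only the product $\bar z^{-2}\bar z^{-2}z^{-4}$ and its conjugate have nonzero angular mean. The integral is therefore

$$
-\frac3{16}P^\sharp(e)\int_1^\infty r^{-8}\,2\pi r\,dr=-\frac\pi{16}P^\sharp(e).
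$$

Inserting this in (2.5) proves (2.3). ∎

### 2.3 Five integrals

For a symmetric matrix $\sigma$ set $\theta_\sigma=\sigma:K$ and $\omega_\sigma=\operatorname{curl}(\sigma\nabla N)$.

**Lemma 2.5.** Let $\sigma$ range over the symmetric matrices and $E$ over the traceless symmetric matrices. Let $Z=\nabla^2g(\partial)N$, where $g$ ranges over the quadratic forms.

(i) None of the following expressions vanishes identically:

$$
\begin{aligned}
I_1&=\int_D\theta_\sigma\,K:Z, & I_2&=\int_D\omega_\sigma\cdot Z\omega_\sigma,\\
I_3&=\int_D\big(|K|^2E+2(E:K)K\big):Z,\qquad & I_4&=\int_D\theta_\sigma\,(EK):Z.
\end{aligned}
$$

(ii) If $I_5=\int_D\theta_\sigma\,\omega_\sigma\cdot\nabla\varphi$ vanishes for all $\sigma$ and all $\varphi\in\mathcal T$, then $\Omega$ is a ball.

*Proof.* (i) We have $I_j=\langle p_j\,g(\zeta)\rangle$, with $p_j$ as in the table below. Suppose that $I_j$ vanishes identically. Substitute for the matrices in $p_j$ matrix polynomials in $\zeta$, so that the result $P$ is a symbol. Polarising and expanding in monomials shows that $\langle P\rangle=0$.

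Let $(f_k)$ be the standard basis, let $\sigma_k=\zeta\otimes f_k+f_k\otimes\zeta$, and let $\operatorname{dev}$ denote the traceless part. We use the following substitutions, summing over $k$ where it occurs.

| $j$ | $p_j$ | substitution | $P^\sharp$ |
|---|---|---|---|
| 1 | $(\xi\cdot\sigma\xi)(\eta\cdot\zeta)^2$ | $\sigma=\zeta\otimes\zeta$ | $16$ |
| 2 | $\det(\zeta,\xi,\sigma\xi)\det(\zeta,\eta,\sigma\eta)$ | $\sigma=\sigma_k$ | $-16$ |
| 3 | $(\xi\cdot\eta)^2(\zeta\cdot E\zeta)+2(\xi\cdot E\xi)(\eta\cdot\zeta)^2$ | $E=\operatorname{dev}(\zeta\otimes\zeta)$ | $32$ |
| 4 | $(\xi\cdot\sigma\xi)(\eta\cdot E\zeta)(\eta\cdot\zeta)$ | $\sigma=\sigma_k,\ E=\operatorname{dev}\sigma_k$ | $32/3$ |

In rows 2 and 4 the resulting symbols are

$$
(\xi\cdot\zeta)(\eta\cdot\zeta)\,(\zeta\times\xi)\cdot(\zeta\times\eta)
\quad\text{and}\quad
\tfrac23(\xi\cdot\zeta)^2(\eta\cdot\zeta)^2+2(\xi\cdot\eta)(\xi\cdot\zeta)(\eta\cdot\zeta)|\zeta|^2.
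$$

The last column follows from (2.2). All four symbols are admissible, so Lemma 2.4 gives $\langle P\rangle\ne0$, a contradiction.

(ii) Polarisation gives, for all symmetric $\sigma,\sigma'$ and all cubic forms $g$,

$$
\big\langle\big[(\xi\cdot\sigma\xi)\det(\zeta,\eta,\sigma'\eta)+(\xi\cdot\sigma'\xi)\det(\zeta,\eta,\sigma\eta)\big]g(\zeta)\big\rangle=0.
$$

For a unit vector $p$, substitute $\sigma=\zeta\otimes\zeta$ and $\sigma'=(p\times\zeta)\otimes p+p\otimes(p\times\zeta)$ in the square bracket. The second term disappears. This leaves the admissible symbol $P=(\xi\cdot\zeta)^2(\zeta\times\eta)\cdot\sigma'\eta$, with $\langle P\rangle=0$. By (2.2),

$$
P^\sharp(e)=4\big(2|p\cdot m|^2-4(p\cdot e)^2\big)=8\big(1-3(p\cdot e)^2\big).
$$

Hence $\int e_i^2\,d\nu$ does not depend on $i$. If $\ell_i>\ell_j$, the density of $\nu$ at a point with $e_i^2>e_j^2$ exceeds its value at the point with these coordinates exchanged. Then $\int(e_i^2-e_j^2)\,d\nu>0$. So all semi-axes are equal. ∎

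## 3 Asymptotics of small solutions

As in [6], we prove strong convergence of the rescaled variation of the state. This will let us pass to the limit in nonlinear terms tested against a fixed function, without pointwise estimates. Let $\mathbb CH=\lambda(\operatorname{tr}H)I+\mu(H+H^\top)$.

**Lemma 3.1.** There is $\delta>0$, depending only on $S$, with the following property. Fix a load, put $\sigma=\mathbb C\varepsilon^*$, and let $u_t$ be small solutions of (1.1) along a sequence $t\searrow0$. Then $\nabla u_t/t$ is bounded in $L_4$ and converges in $L_2\cap L_3$ to $\nabla v_\sigma$, where

$$
(\lambda+2\mu)\operatorname{div}v_\sigma=\theta_\sigma,\qquad\mu\operatorname{curl}v_\sigma=\omega_\sigma. \tag{3.1}
$$

For $\sigma=(\lambda+2\mu)I$ we have $\nabla v_\sigma=K$.

*Proof.* Subtracting the constant $S(I+tE)$ in (1.1) gives, for small $t$,

$$
\operatorname{div}(\mathbb C\nabla u_t-t\chi\sigma+r_t)=0,\qquad|r_t|\le C_0|\nabla u_t|^2+Ct|\nabla u_t|+Ct^2\chi, \tag{3.2}
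$$

where $C_0$ depends only on $S$. Hence $\nabla u_t=\Gamma(t\chi\sigma-r_t)$ for a Fourier multiplier $\Gamma$ that is homogeneous of degree zero and smooth away from the origin. By Mikhlin's theorem, $\Gamma$ is bounded on $L_2$ and $L_4$, say with norm at most $C_1$.

Choose $\delta$ with $C_0C_1\delta\le1/4$. Since $\nabla u_t\in L_2\cap L_\infty$, absorption gives $\|\nabla u_t\|_2+\|\nabla u_t\|_4\le Ct$ for small $t$. Then $\|r_t\|_2\le Ct^2$. So $\nabla u_t/t\to\Gamma(\chi\sigma)=:\nabla v_\sigma$ in $L_2$, and in $L_3$ by interpolation.

The limit solves $\mu\Delta v_\sigma+(\lambda+\mu)\nabla\operatorname{div}v_\sigma=\sigma\nabla\chi$. Taking the divergence and the curl gives (3.1). These two quantities determine $\nabla v_\sigma\in L_2$, which yields the last assertion. ∎

**Corollary 3.2.** If the eigenstrains $\varepsilon^*$ that occur in uniform loads span the symmetric matrices, then $\Omega$ is an ellipsoid.

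*Proof.* For a uniform load, $\nabla v_\sigma$ is constant in $\Omega$, and so is $\sigma:K$ by (3.1). Since $\mathbb C$ is invertible on symmetric matrices, $K$ is constant in $\Omega$. Now apply (F1). ∎

## 4 Non-uniformity in finite elasticity

**Main Theorem 1.** Let Assumption A hold and let $\Omega$ be any inclusion.

(i) The set of uniform loads $(E,\varepsilon^*)$ is thin.

(ii) The set of $\varepsilon^*$ for which $(0,\varepsilon^*)$ is uniform is also thin, except possibly when $\Omega$ is a ball and $\beta_1=-\beta_2=\mu$.

Thus, for almost every load and all sufficiently small $t>0$, no small solution is affine in $\Omega$.

**Remark 4.1.** Particular loads can be uniform, as the dilated ball in [15] shows. Some restriction on the moduli is also necessary. For $S(F)=\mu(F-\operatorname{cof}F)$, which has $\lambda+\mu=0$, the cofactor drops out of (1.1). The problem is then linear and ellipsoids deform affinely.

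The proof derives an exact identity and expands it to second and third order.

### 4.1 An exact identity

By the representation theorem for isotropic polynomial maps, the third-order Taylor polynomial of $T$ is $\phi_0I+\phi_1V+\phi_2V^2$. The coefficients are polynomials in the invariants of $V$. By the Cayley–Hamilton theorem, $\operatorname{cof}(I+V)-V^2+(1+\operatorname{tr}V)V$ is an invariant multiple of $I$. Hence

$$
S(F)=aR+bF+c\operatorname{cof}F+O(|V|^4), \tag{4.1}
$$

with invariant polynomials $a$, $b=\phi_1+(1+\operatorname{tr}V)\phi_2$ and $c=\phi_2$. Write $a=a_0+a_1\operatorname{tr}V+O(|V|^2)$, likewise for $b$ and $c$, and

$$
b-c=2\mu+\gamma_1\operatorname{tr}V+\gamma_2(\operatorname{tr}V)^2+\gamma_3|V|^2+O(|V|^3).
$$

Since $a_0+b_0+c_0=0$, we find

$$
a_0=-2(\mu+\beta_2),\qquad\gamma_1=\beta_1+\beta_2. \tag{4.2}
$$

If $a_0=\gamma_1=0$, then $b_0=-c_0=\mu$ and $b_1=c_1$. Differentiating (4.1) along $F=(1+s)I$ then gives $3\lambda+2\mu=3(a_1+2c_1)-\mu$. Thus

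$$
a_0=\gamma_1=0\quad\Longrightarrow\quad a_1+2c_1=\lambda+\mu>0. \tag{4.3}
$$

**Lemma 4.2.** Let $\Omega$ be an ellipsoid and $u$ a small solution that is affine in $\Omega$. Put $F=I+tE+\nabla u$ and $X(F)=S(F)-b_0F-c_0\operatorname{cof}F$. Then

$$
\int_DX(F):\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in\mathcal T^3. \tag{4.4}
$$

*Proof.* The rows of $S_t(x,F)$ and of $\operatorname{cof}F$ are bounded, divergence free and constant in $\Omega$. The rows of $F$ are gradients of Lipschitz functions that are affine in $\Omega$. Apply Lemma 2.2 to each of the three terms. ∎

Write $F=I+H$. Let $\varepsilon$ be the symmetric part of $H$, let $\theta=\operatorname{tr}H$, and let $\omega$ be the axial vector of $H-\varepsilon$. Then

$$
V=\varepsilon+O(|H|^2),\qquad R=I+H-\varepsilon+O(|H|^2),\qquad\operatorname{cof}F=(1+\theta)I-H^\top+\operatorname{cof}H.
$$

Since $R$ is the exponential of a skew matrix, its symmetric part is $I+\frac12(\omega\otimes\omega-|\omega|^2I)+O(|H|^3)$. For symmetric traceless $Z$, (4.1) therefore gives

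$$
X(F):Z=\tfrac12a_0\,\omega\cdot Z\omega+\gamma_1\theta\,\varepsilon:Z+O(|H|^3|Z|). \tag{4.5}
$$

If $a_0=\gamma_1=0$, the expansion continues as

$$
X(F):Z=\tfrac12a_1\theta\,\omega\cdot Z\omega+(\gamma_2\theta^2+\gamma_3|\varepsilon|^2)\,\varepsilon:Z+c_1\theta\operatorname{cof}H:Z+O(|H|^4|Z|). \tag{4.6}
$$

In the same case, for traceless $Z$ that need not be symmetric, (4.3) gives

$$
X(F):Z=(\lambda+\mu)\,\theta\,(H-\varepsilon):Z+O(|H|^3|Z|). \tag{4.7}
$$

The field $Z=\nabla\varphi$ is bounded and integrable on $D$. For a uniform load, Lemma 3.1 shows that $H/t\to E+\nabla v_\sigma$ in $L_3(|Z|dx)$, with a bound in $L_4(|Z|dx)$. Divide (4.4) by $t^2$ or $t^3$ and let $t\searrow0$. Whenever one of (4.5)–(4.7) applies, *its leading term, evaluated at $H=E+\nabla v_\sigma$, has integral zero over $D$.* Each of these conditions is polynomial in the load.

### 4.2 Proof of Main Theorem 1

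Suppose that the set in (i) or the set in (ii) is not thin. By Corollary 3.2, $\Omega$ is an ellipsoid, and we choose coordinates as in Section 2. The polynomial conditions just obtained hold for all loads with $E=0$. In case (i) they hold for all loads.

*Second order.* Take $E=0$ and $\varphi=\nabla g(\partial)N$ with $g$ a quadratic form, so that $Z$ is as in Lemma 2.5. Adding a multiple of $I$ to the eigenstrain, we may use $H=sK+\nabla v_\sigma$ with arbitrary $s$ and $\sigma$. In $D$ the matrix $K$ is symmetric and traceless, so it contributes to neither $\theta$ nor $\omega$.

The coefficient of $s$ in the integral of (4.5) gives $\gamma_1I_1\equiv0$. Hence $\gamma_1=0$ by Lemma 2.5. What remains is $a_0I_2\equiv0$, so $a_0=0$. By (4.2), $\beta_1=-\beta_2=\mu$.

Next let $g$ be a cubic form, $f(\zeta)=\frac13\zeta\times\nabla g(\zeta)$ and $\varphi=f(\partial)N$. In $D$ we have $\operatorname{div}\varphi=0$ and $\operatorname{curl}\varphi=\nabla g(\partial)N$. Since $(H-\varepsilon):\nabla\varphi=\omega\cdot\operatorname{curl}\varphi$, formula (4.7) gives $I_5\equiv0$. Hence $\Omega$ is a ball. This proves (ii).

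*Third order.* In case (i) we integrate (4.6) with $Z$ as in Lemma 2.5 and

$$
H=E+sK+\nabla v_\sigma,\qquad\theta=\operatorname{tr}E+\frac{\theta_\sigma}{\lambda+2\mu},\qquad\omega=\frac{\omega_\sigma}{2\mu}.
$$

The result vanishes for all $E,s,\sigma$. So does each part that is homogeneous in these three variables separately. We apply Lemma 2.5(i) four times.

1. Let $\operatorname{tr}E=0$ and $\sigma=0$. The part linear in $E$ gives $\gamma_3I_3\equiv0$. Hence $\gamma_3=0$.
2. Let $\operatorname{tr}E=0$. The coefficient of $s$ in $\operatorname{cof}(E+sK)$ is $EK+KE-(E:K)I$. So the part linear in each of $E,s,\sigma$ gives $c_1I_4\equiv0$. Hence $c_1=0$.
3. Let $E=rI$. The part linear in each of $r,s,\sigma$ gives $\gamma_2I_1\equiv0$. Hence $\gamma_2=0$.
4. Let $E=rI$. The part linear in $r$ and quadratic in $\sigma$ gives $a_1I_2\equiv0$. Hence $a_1=0$.

Thus $a_1+2c_1=0$, which contradicts (4.3). This proves (i). ∎

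### 4.3 Incompressible solids

For an incompressible solid without remote strain, the problem is

$$
\operatorname{div}\big(S_t(x,F)-p\operatorname{cof}F\big)=0,\qquad\det F=1+\chi(\det G-1),\qquad F=I+\nabla u. \tag{4.8}
$$

The eigenstrain may change volume, as it does in growth or swelling. A solution is now called small if $\nabla u$ and $p$ belong to $L_2$ and are bounded by $\delta$.

**Main Theorem 2.** Let Assumption A hold and let $\delta$ be sufficiently small. For every inclusion $\Omega$, the set of eigenstrains that are uniform for (4.8) is thin.

*Proof.* Equation (3.2) acquires the term $-p_tI$ and the constraint $\operatorname{div}u_t=t\chi\operatorname{tr}\varepsilon^*+r_t'$. Both remainders obey the bound in (3.2), with $|\nabla u_t|+|p_t|$ in place of $|\nabla u_t|$. The solution operator of this Stokes system is again a smooth multiplier of degree zero. So the proof of Lemma 3.1 applies to $(\nabla u_t,p_t)/t$. With $\sigma=\mathbb C\varepsilon^*$, the limit $(\nabla v,p_1)$ satisfies

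$$
\operatorname{div}v=\chi\operatorname{tr}\varepsilon^*,\qquad\mu\operatorname{curl}v=\omega_\sigma,\qquad p_1=(\lambda+2\mu)\operatorname{div}v-\theta_\sigma.
$$

Suppose that the uniform eigenstrains do not form a thin set. If $u_t$ is affine in $\Omega$, then (4.8) makes $p_t$ constant there. Hence $\theta_\sigma$ is constant in $\Omega$ for all $\sigma$, and $\Omega$ is an ellipsoid by (F1).

Lemma 4.2 now holds with $X(F)-p\operatorname{cof}F$ in place of $X(F)$. In $D$ we have $\operatorname{div}v=0$ and $p_1=-\theta_\sigma$. So (4.5) yields

$$
\int_D\Big(\frac{a_0}{8\mu^2}\,\omega_\sigma\cdot Z\omega_\sigma-\theta_\sigma\nabla v:Z\Big)dx=0
$$

for all $\varepsilon^*$ and all $Z$ as in Lemma 2.5. Replacing $\varepsilon^*$ by $\varepsilon^*+I/3$ adds $K$ to $\nabla v$ and leaves $\theta_\sigma$ and $\omega_\sigma$ unchanged in $D$. Therefore $I_1\equiv0$, contrary to Lemma 2.5. ∎

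## 5 Application to magnetostatics

In the absence of currents the magnetic field is a gradient $E+\nabla u$, where now $E\in\mathbf R^3$ is the applied field. Let $W$ be the co-energy density, and let the inclusion carry a permanent polarisation $-t\sigma$ with $\sigma\in\mathbf R^3$. Then

$$
\operatorname{div}\big(\nabla W(E+\nabla u)-t\chi\sigma\big)=0,\qquad\nabla u\in L_2(\mathbf R^3). \tag{5.1}
$$

**Assumption B.** The function $W$ is $C^4$ on a connected open set $\mathcal O\subset\mathbf R^3$, and $D^2W$ is positive definite there.

Small solutions, and polarisations $\sigma$ that are uniform at $E\in\mathcal O$, are defined as before. Here $\delta$ depends on $W$ and $E$.

**Main Theorem 3.** Let Assumption B hold. If the set of polarisations that are uniform at $E$ is not thin, then $\Omega$ is an ellipsoid and $D^3W(E)=0$. In particular, if such an inclusion exists for every $E\in\mathcal O$, then $W$ is a quadratic polynomial.

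*Proof.* After a linear change of variables we have $D^2W(E)=I$. Let $\Theta=D^3W(E)$. The proof of Lemma 3.1 gives $\nabla u_t/t\to K\sigma$ in $L_2\cap L_3$. Hence $K$ is constant in $\Omega$, and $\Omega$ is an ellipsoid.

Let $\sigma$ be uniform and $\varphi\in\mathcal T$. Lemma 2.2 gives

$$
\int_D\big(\nabla W(E+\nabla u_t)-\nabla W(E)-\nabla u_t\big)\cdot\nabla\varphi\,dx=0.
$$

Dividing by $t^2$ and passing to the limit, we obtain $\int_D\Theta(K\sigma,K\sigma,\nabla\varphi)=0$. This is polynomial in $\sigma$, so it holds for all $\sigma$. By polarisation, $\langle\Theta(\xi,\eta,\zeta)\,q\rangle=0$ for every polynomial $q$ that is homogeneous of degrees $1,1,3$.

Let $\kappa_i=\sum_j\Theta_{ijj}$ and choose

$$
P=\Theta(\xi,\eta,\zeta)\Big[\big((\zeta\times\xi)\cdot(\zeta\times\eta)\big)\,\kappa\cdot\zeta-\Theta(\zeta\times\xi,\zeta\times\eta,\zeta)\Big].
$$

Modulo $\xi+\eta+\zeta$ we have $\zeta\times\xi=-\zeta\times\eta=\xi\times\eta$. Moreover,

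$$
(\xi\times\eta)^{\otimes2}=\big(|\xi|^2|\eta|^2-(\xi\cdot\eta)^2\big)I-|\eta|^2\xi\otimes\xi-|\xi|^2\eta\otimes\eta+(\xi\cdot\eta)(\xi\otimes\eta+\eta\otimes\xi).
$$

Every term contains a scalar product. Because of the factor $\Theta(\xi,\eta,\zeta)$, the symbol $P$ is therefore admissible.

Put $\tau_e=\kappa-\Theta(e,e,\cdot)$. Then $\Theta(\bar m,m,\cdot)=\tau_e$, and (2.2) gives

$$
P^\sharp(e)=-4(\tau_e\cdot\bar m)(\tau_e\cdot m)=-4|\tau_e\times e|^2.
$$

By Lemma 2.4,

$$
0=\langle P\rangle=\frac\pi2\int_{S^2}|\tau_e\times e|^2\,d\nu(e).
$$

So $\tau_e$ is parallel to $e$ for every $e$. This means that $\kappa\cdot e-\frac13\Theta(e,e,e)$ has zero tangential gradient on $S^2$. The function is odd, so it vanishes. Hence $\Theta(x,x,x)=3(\kappa\cdot x)|x|^2$. Taking the Laplacian gives $6\kappa=30\kappa$. Thus $\kappa=0$ and $\Theta=0$. ∎

The theorem is false in two dimensions. The following construction uses complex characteristics, as Kenyon and Okounkov [8] do for the complex Burgers equation.

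**Example 5.1.** Identify $\mathbf R^2$ with $\mathbf C$. Let $h$ be holomorphic and not affine near $q_0$, with $|h'(q_0)|<1$. Near $E=\bar q_0+h(q_0)$ define a nonlinear law $A$ by

$$
A(p)=\bar q-h(q)\qquad\text{for }p=\bar q+h(q).
$$

The form

$$
\operatorname{Re}(\bar A\,dp)=\tfrac12d\big(|q|^2-|h|^2\big)+\operatorname{Re}(q\,dh-h\,dq)
$$

is closed, so $A=\nabla W$. We have $D^2W>0$, because $dA\cdot dp=(1-|h'|^2)|dq|^2$. We show that in the unit disc every small polarisation produces a uniform field.

For $B$ near $h(q_0)$ and $|s|\ge1$, the contraction principle gives a holomorphic solution $q(s)$, close to $q_0$, of

$$
q=q_0+s^{-2}\big(h(q)-B\big).
$$

Put $k(s)=h'(q(s))$ and define $z(s)$ by $z+k\bar z=s+k/s$. Then $z=s$ on the unit circle. For $B=h(q_0)$ the function $k$ is constant and $s\mapsto z$ is bi-Lipschitz. For nearby $B$ the map changes little in the Lipschitz seminorm. It is therefore a diffeomorphism of the exterior of the disc onto itself.

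The form $q\,dz+h(q)\,d\bar z$ is closed, since $dq$ and $dz+k\,d\bar z$ are both multiples of $ds$. Along the circle $d\bar z=-s^{-2}dz$, so the form agrees there with $q_0\,dz+B\,d\bar z$. It thus has a primitive $f$ that extends continuously into the disc as $q_0z+B\bar z$.

The field $\nabla\operatorname{Re}f=\overline{f_z}+f_{\bar z}$ is constant in the disc. Outside it equals $E+O(|B-h(q_0)|\,|z|^{-2})$. The flux $\overline{f_z}-f_{\bar z}$ is a rotated gradient of $\operatorname{Im}f$, so it is divergence free. It equals $A(\nabla\operatorname{Re}f)-\chi\sigma$, where

$$
\sigma=A(\bar q_0+B)-\bar q_0+B.
$$

The map $B\mapsto\sigma$ vanishes at $h(q_0)$, and its derivative there is the invertible matrix $D^2W(E)+I$. Hence every small $\sigma$ occurs.

## Conclusion

No bounded inclusion has Eshelby's uniformity property in a three-dimensional isotropic nonlinearly elastic solid. In magnetostatics the property forces an affine law. Both results rest on formula (2.3), in which the shape of the ellipsoid enters only through a positive measure.

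Two questions are not decided here. Our proof uses a remote strain when $\Omega$ is a ball in a compressible material with $\beta_1=-\beta_2=\mu$, and we do not know whether eigenstrains alone suffice in that case. We also do not treat anisotropic elastic solids, whose linearised fields are not governed by a Newtonian potential.
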